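\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\te}{t_{\mathrm{ent}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MLSI}{MLSI}
\DeclareMathOperator{\CLSI}{CLSI}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
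\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}
\title{Complete logarithmic Sobolev inequalities without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symmetric quantum Markov semigroup on a finite von Neumann algebra satisfies a modified log-Sobolev inequality if and only if it has a spectral gap and satisfies a defective version of that inequality. Ergodicity is not required, so the criterion applies to the complete inequality as well. Under a Ricci curvature lower bound, we replace the completely bounded return time in the theorem of Brannan, Gao and Junge by the mixing time in diamond norm, and then by a return time in $L\log L$ whose finiteness is also necessary. For nonnegative curvature the inverse of this last time is the log-Sobolev constant, up to universal factors. As an application, the scalar inequality implies the matrix-valued one for every countable reversible Markov chain whose invariant measure has a finite R\'enyi entropy of some order less than one.
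\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Bakry and \'Emery \cite{BE}, positive Ricci curvature forces entropy to decay exponentially along the heat flow. When the curvature is merely bounded below, some global information has to be added. In this paper we determine what that information is, for classical and quantum Markov semigroups alike.

Let $T_t=e^{-At}$ be a symmetric quantum Markov semigroup on a finite von Neumann algebra $(\M,\tau)$, and let $E$ be the conditional expectation onto its fixed point algebra $\N$. The modified log-Sobolev inequality with constant $\alpha$ ($\alpha$-MLSI) is
\[
2\alpha\, D(\rho\|E\rho)\le I(\rho):=\tau(A\rho\,\log\rho).
\]
Its complete version (CLSI) asks for the same inequality for $T_t\otimes\id_\R$, for every finite von Neumann algebra $\R$. We write $\MLSI(T)$ and $\CLSI(T)$ for the best constants. Curvature enters through $\la$-Fisher monotonicity ($\la$-FM), which is the estimate $I(T_t\rho)\le e^{-2\la t}I(\rho)$. Brannan, Gao and Junge \cite[Theorem 1.1]{BGJ} proved that $\la$-FM implies
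\begin{equation}\label{eq:BGJ}
\MLSI(T)\ge\kappa(\la,t_{cb}),\qquad \kappa(\la,t)=\frac{\la}{2(1-e^{-2\la t})},\quad \kappa(0,t)=\frac1{4t},
\end{equation}
together with the complete analogue. Here $t_{cb}$ is the time after which $T_t-E$ has completely bounded norm at most $1/2$ from the conditional $L_1$-space $L_\infty^1(\N\subset\M)$ into $\M$.

Later work has dispensed with curvature. Gao and Rouz\'e \cite{GR} proved CLSI in finite dimensions. Gao, Junge, LaRacuente and Li \cite{GJLL} showed that $\CLSI(T)\ge 1/(2t)$ whenever $0.9E\le_{cp}T_t\le_{cp}1.1E$. Bounds by the spectral gap over the logarithm of the index now hold without symmetry \cite{GG,LWW}. Gao and Wang \cite{GW} showed, on matrix algebras but with dimension-free constants, that a gap and a conditional $L_2\to L_q$ bound suffice. Each of these results assumes that the index is finite or that the semigroup improves integrability. Neither assumption is necessary, as the depolarizing semigroup on a diffuse algebra shows.

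We now state our results. The first uses two return times that involve no smoothing:
\begin{align*}
\tm&=\inf\{t>0:\ \|T_t-E:\M\to\M\|\le 1/2\},\\
\te&=\inf\{t>0:\ \|T_t-E:L\log L(\N\subset\M)\to L\log L(\N\subset\M)\|\le1/2\}.
\end{align*}
The conditional $L\log L$ norm is given in Definition \ref{def:LlogL}. Let $\tm^c$ and $\te^c$ be the suprema of these times over the amplifications $T_t\otimes\id_\R$. In particular $\tm^c$ is at most the mixing time in diamond norm. For every symmetric semigroup we shall see that
\[
\te\le14\,\tm,\qquad \tm\le\tm^c\le t_{cb}.
\]

\begin{theorem}[cf.\ Theorem \ref{thm:return}]\label{intro:return}
Suppose that $T_t$ is $\la$-FM for some $\la\in\mathbb R$. Then
\[
\MLSI(T)\ge\kappa(\la,4\tm)\qquad\text{and}\qquad
c\,\kappa\big(\la,\min\{\tm,\te\}\big)\le\MLSI(T)\le\frac4{\te},
\]
where $c>0$ is universal. Thus MLSI holds if and only if $\te<\infty$, and for $\la\ge0$ the best constant is comparable to $1/\te$. Under complete Fisher monotonicity the same holds for $\CLSI(T)$, with $\tm^c$ and $\te^c$.
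\end{theorem}

This contains \eqref{eq:BGJ} up to a universal factor and adds the converse. The proof of \eqref{eq:BGJ} rests on a minorization $T_t\ge\frac12E$, and Example \ref{ex:star} has $\tm^c\le2$ while no minorization $T_t\ge\eps E$ holds at any time. Moreover, in contrast with \eqref{eq:BGJ}, the curvature hypothesis can no longer be removed (Example \ref{ex:three}). For ergodic semigroups on matrix algebras, without amplification, the first bound also follows from the comparison of contraction coefficients by Hirche and Tomamichel \cite{HT}.

The main step is a criterion that needs no curvature. Rothaus' lemma \cite{Ro} removes the defect from a classical $L_2$-log-Sobolev inequality with the help of a spectral gap. For matrix-valued functions both that lemma and the tight $L_2$-inequality are false \cite{BR,GJLL}, an obstacle already pointed out in \cite{BGJ}. We show that the corresponding principle for MLSI is true.

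\begin{theorem}[cf.\ Theorem \ref{thm:tight}]\label{intro:tight}
Suppose that $T_t$ has spectral gap $\si>0$ and that
\[
D(\rho\|E\rho)\le a\,I(\rho)+b
\]
for all densities $\rho$, where $a,b\ge0$. Then, with a universal constant $C$,
\[
D(\rho\|E\rho)\le C\Big(a+\frac{1+b}{\si}\Big)I(\rho).
\]
\end{theorem}

The two hypotheses are also necessary for MLSI. The closest earlier result is that of \cite{GW}, which removes a defect when it comes from hyperboundedness. Like that paper, we measure the distance from equilibrium by a square-root remainder. Theorem \ref{intro:tight} has the following consequence for chains that need not have any curvature or smoothing property.

\begin{theorem}[cf.\ Theorem \ref{thm:atomic}]
Consider an irreducible reversible Markov chain on a countable set, with invariant probability measure $\mu$. If $\sum_x\mu(x)^s<\infty$ for some $s<1$, then MLSI implies CLSI.
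\end{theorem}

Section 2 contains the preliminaries. Theorem \ref{intro:tight} is proved in Section 3 and Theorem \ref{intro:return} in Section 4. Section 5 treats the examples, including a bound on the log-Sobolev constant by the diameter. Our numerical constants are far from sharp. The results of \cite{GJLL,GG,GW} have better constants where they apply, and they cover non-tracial states, which we do not. We also do not decide whether a scalar log-Sobolev inequality implies CLSI on an arbitrary probability space.

\section{Preliminaries}
\subsection{Entropy and relative entropy}
Throughout, $\tau$ is a normal faithful tracial state on $\M$, and $E$ is the trace preserving conditional expectation onto a von Neumann subalgebra $\N\ne\M$. The positive invertible elements of $\M$ are denoted by $\M_{++}$. We use three standard facts about the trace (see \cite{FK}). If $x\le y$ and $F$ is nondecreasing, then $\tau F(x)\le\tau F(y)$. The elements $z^*z$ and $zz^*$ have the same distribution. Finally, $\tau\log(yxy)=\tau\log x+2\tau\log y$ for $x,y\in\M_{++}$.

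For $x\in\M_+$ put
\[
H(x)=\tau(x\log x),\qquad \Ent(x)=D(x\|Ex)=H(x)-H(Ex).
\]
The functional $\Ent$ is nonnegative, convex and homogeneous of degree one, hence subadditive. It vanishes on $\N_+$. Operator monotonicity of the logarithm and convexity of $H$ give
\begin{equation}\label{eq:H}
H(x)+H(y)\le H(x+y)\le H(x)+H(y)+\tau(x+y)\log2 .
\end{equation}
Applying this in $\M$ and in $\N$, we obtain
\begin{equation}\label{eq:mono}
0\le x\le y\quad\Longrightarrow\quad\Ent(x)\le\Ent(y)+\tau(y).
\end{equation}

Let $\cH$ be a Hilbert $\M$-bimodule with normal left and right actions $L$ and $R$. Let $\Lambda(x,y)=(x-y)/(\log x-\log y)\ge\sqrt{xy}$ be the logarithmic mean. For $g\in\M_{++}$ and $\zeta\in\cH$ define
\begin{align}
\|\zeta\|_g^2=\langle\zeta,\Lambda(L_g,R_g)^{-1}\zeta\rangle
&=\int_0^\infty\|(g+r)^{-1/2}\zeta(g+r)^{-1/2}\|^2\,dr\label{eq:bkm1}\\
&=\int_0^\infty\langle\zeta,(L_g+rR_g)^{-1}\zeta\rangle\frac{dr}{1+r}.\label{eq:bkm2}
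\end{align}
By \eqref{eq:bkm2}, this quantity is jointly convex and homogeneous of degree one in $(\zeta,g)$. It is also monotone, as in \cite{LR}:
\begin{equation}\label{eq:filter}
\|c\|\le1,\quad cg'c^*\le g\quad\Longrightarrow\quad\|c\zeta c^*\|_g\le\|\zeta\|_{g'}.
\end{equation}
Indeed, $V=L_cR_{c^*}$ satisfies $V(L_{g'}+rR_{g'})V^*\le L_g+rR_g$, and therefore $V^*(L_g+rR_g)^{-1}V\le(L_{g'}+rR_{g'})^{-1}$. When $\cH=L_2(\M)$ and $X=X^*\in\M$, the number $\|X\|_g^2$ is the second derivative of $H(g+tX)$ at $t=0$, and $\|g\|_g^2=\tau(g)$.

Set $\varphi(x)=x-1-\log x$. Part i) of the next lemma writes the entropy as an integral of log-determinant divergences, a device used in \cite{Vi}. Part ii) is due to Gao and Zhao for matrices; see \cite[Section 2]{GG}.

\begin{lemma}\label{lem:layer}
Let $\rho\in\M_{++}$, $\om=E\rho$ and $G_r=(\om+r)^{-1/2}(\rho+r)(\om+r)^{-1/2}$.
\begin{enumerate}
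\item[i)] We have $\Ent(\rho)=\int_0^\infty\tau\varphi(G_r)\,dr$. Moreover $\tau\varphi(G_r)\le\tau\varphi\big(v^{-1/2}(\rho+r)v^{-1/2}\big)$ for every $v\in\N_{++}$.
\item[ii)] We have $(1-\log2)\Ent(\rho)\le\Ent(\rho+\om)\le\Ent(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $EG_r=1$, we have $\tau\varphi(G_r)=\tau\log(\om+r)-\tau\log(\rho+r)$. Integrating in $r$ and using $\tau(\om)=\tau(\rho)$ gives $H(\rho)-H(\om)$. For $G=v^{-1/2}(\rho+r)v^{-1/2}$ the same difference of logarithms equals $\tau\log EG-\tau\log G$, which is at most $\tau(G-1-\log G)$. This proves i).

The upper bound in ii) is subadditivity. For the lower bound put $X=\rho-\om$ and $F(t)=\|X\|^2_{\om+tX}$. As $EX=0$, Taylor's formula gives
\[
\Ent(\rho)=\int_0^1(1-t)F(t)\,dt,\qquad\Ent(\rho+\om)=\int_0^1(1-2t)_+F(t)\,dt.
\]
The functions $(1-t)F(t)=\|X\|^2_{\om+t\rho/(1-t)}$ and $(1-2t)_+/(1-t)$ are both nonincreasing, and the second has integral $1-\log2$. Chebyshev's integral inequality finishes the proof.
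\end{proof}

For $\om\in\M_{++}$ and $Z\in\M_+$ write $Z_r=(\om+r)^{-1/2}Z(\om+r)^{-1/2}$. The resolvent formula for the logarithm gives
\begin{equation}\label{eq:U}
U_\om(Z):=\tau\big(Z(\log(\om+Z)-\log\om)\big)=\int_0^\infty\tau\Big(\frac{Z_r^2}{1+Z_r}\Big)dr\le\|Z\|_\om^2 .
\end{equation}

\subsection{Quantum Markov semigroups}
A symmetric quantum Markov semigroup $T_t=e^{-At}$ is a weak$^*$ continuous semigroup of normal unital completely positive maps on $\M$ that are self-adjoint on $L_2(\M)$. From now on $\N$ is its fixed point algebra. Then $T_t$ is an $\N$-bimodule map and $T_tE=ET_t=E$. The spectral gap $\si$ is the bottom of the spectrum of $A$ on $L_2(\N)^\perp$. It is unchanged by amplification.

We shall work with the bounded generators $A_h=(\id-T_h)/h$, $h>0$, and their derivations (cf.\ \cite{CS}). Let $\cH$ be the bimodule obtained from $\M\otimes\M$ and the inner product
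\[
\langle x\otimes y,x'\otimes y'\rangle=\frac1{2h}\tau\big(y^*T_h(x^*x')y'\big).
\]
Put $\xi=1\otimes1$ and $\delta(x)=x\xi-\xi x$. Then $\langle\delta x,\delta y\rangle=\tau(x^*A_hy)$. The derivation $\delta$ vanishes on $\N$, so it is an $\N$-bimodule map. For $\rho\in\M_{++}$ we have $\delta(f(\rho))=(f(L_\rho)-f(R_\rho))\xi$. If $\nu$ is the joint spectral measure of $(L_\rho,R_\rho)$ at $\xi$, it follows that
\begin{equation}\label{eq:Ih}
I_h(\rho):=\tau(A_h\rho\log\rho)=\int(x-y)(\log x-\log y)\,d\nu(x,y)=\|\delta\rho\|_\rho^2 .
\end{equation}
In particular $I_h$ is convex, and $4\|\delta(\rho^{1/2})\|^2\le I_h(\rho)$.

\subsection{Modified logarithmic Sobolev inequalities}
Let $\D=\M_{++}\cap\dom(A)$, where the domain is taken in $L_2(\M)$. This set contains $T_t\rho$ for all $\rho\in\M_{++}$ and $t>0$. For $\rho\in\D$ we have $I(\rho)=\lim_{h\to0}I_h(\rho)$, and $t\mapsto\Ent(T_t\rho)$ is continuously differentiable with derivative $-I(T_t\rho)$. We take MLSI and FM as inequalities on $\D$. Thus $\alpha$-MLSI is equivalent to $\Ent(T_t\rho)\le e^{-2\alpha t}\Ent(\rho)$ on $\M_{++}$, and this decay extends to all states; see \cite[Section 2 and Appendix]{BGJ}. Linearizing at $\rho=1$ gives $\si\ge\MLSI(T)$. Integrating $\la$-FM gives
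\begin{equation}\label{eq:FM}
\Ent(\rho)-\Ent(T_t\rho)\le\frac{I(\rho)}{4\kappa(\la,t)},\qquad\rho\in\D .
\end{equation}
For $\la>0$, $\la$-FM implies $\la$-MLSI \cite[Section 3.1]{BGJ}.

\begin{defi}
For $a,b\ge0$, the semigroup satisfies the $(a,b)$-defective MLSI if $\Ent(\rho)\le aI(\rho)+b\tau(\rho)$ for all $\rho\in\D$.
\end{defi}

\begin{lemma}\label{lem:bounded}
Assume the $(a,b)$-defective MLSI with $a>0$. Put $a_h=h/(1-e^{-h/a})$ and $\si_h=(1-e^{-\si h})/h$. Then for all $\rho\in\M_{++}$ and $x\in\M$,
\[
\Ent(\rho)\le a_hI_h(\rho)+b\tau(\rho),\qquad\si_h\|x-Ex\|_2^2\le\|\delta x\|^2.
\]
\end{lemma}
\begin{proof}
Gronwall's lemma gives $\Ent(T_h\rho)-b\tau(\rho)\le e^{-h/a}(\Ent(\rho)-b\tau(\rho))$ on $\D$. Applying this to $T_s\rho$ and letting $s\to0$ extends it to $\M_{++}$. Convexity of $H$ gives $\Ent(\rho)-\Ent(T_h\rho)\le hI_h(\rho)$, and the first inequality follows. The second is the spectral theorem.
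\end{proof}

\section{Removing the defect}
\begin{theorem}\label{thm:tight}
Let $T_t$ be a symmetric quantum Markov semigroup with spectral gap $\si>0$ that satisfies the $(a,b)$-defective MLSI. Then
\[
\Ent(\rho)\le10^5\Big(a+\frac{1+b}\si\Big)I(\rho),\qquad\rho\in\D .
\]
If the defective inequality holds for every $T_t\otimes\id_\R$, then so does this one.
\end{theorem}

We may assume $a>0$. Since $a_h\to a$, $\si_h\to\si$ and $I_h\to I$ on $\D$ as $h\to0$, it is enough to prove the inequality for $I_h$ with the constants of Lemma \ref{lem:bounded}. So we fix $h$, and \emph{until the end of the proof we write $I,a,\si$ for $I_h,a_h,\si_h$}. Note that
\begin{equation}\label{eq:root}
\|\rho^{1/2}-E(\rho^{1/2})\|_2^2\le\frac{I(\rho)}{4\si}.
\end{equation}
We first use the defective inequality to bound the upper tail
\[
\Theta(\rho)=\tau\big(\rho\log\rho\;1_{[e^2,\infty)}(\rho)\big)
\]
when $E\rho\le1$. We then show that the spectral gap reduces the general case to this one.

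\subsection{The upper tail}
We cut $\rho$ into windows on which $\log\rho$ is of order $k$, in the spirit of \cite{BCLS}, and we split the gradient as in the IMS localization formula \cite{Si}. A window need not be invertible, so it has to be placed on a background. The background must be about as small as the conditional expectation of the window, or the defect would dominate. A jump down to a background of size $e^{-\ell}$ then costs $k+\ell$ in Fisher information, where it cost only $k$ for $\rho$. We compensate by conjugating the window with $(k/(k+\ell))^{1/2}\in\N$.

\begin{prop}\label{prop:tail}
If $\rho\in\M_{++}$ and $E\rho\le1$, then
\[
\Theta(\rho)\le\Big(1368\,a+\frac{63(1+b)}\si\Big)I(\rho).
\]
\end{prop}
\begin{proof}
Let $\chi:\mathbb R\to[0,1]$ be the $1$-Lipschitz function that equals $1$ on $[2,4]$ and vanishes outside $(1,5)$. For $k\in\{1,2,4,8,\dots\}$ put
\[
\chi_k(x)=\chi(k^{-1}\log x),\quad J_k=(e^k,e^{5k}),\quad f=\chi_k(\rho),\quad u=\rho f^2,\quad p=1_{J_k}(\rho).
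\]
Since $u\le\rho$, we have $Eu\le1$. For $0<\eps<1$ define commuting elements of $\N$ by functional calculus of $Eu$:
\[
s=\max\{Eu,\eps\},\qquad\ell=-\log s\ge0,\qquad c=\Big(\frac k{k+\ell}\Big)^{1/2}.
\]
We apply the defective inequality to $g=cuc+s\in\M_{++}$.

\emph{Entropy of $g$.} The element $Eg=c^2Eu+s$ commutes with $s$ and is at most $2s$. Hence $\tau(g)\le2\tau(s)$ and
\[
H(Eg)\le\tau(Eg\log(2s))\le-\tau(c^2\ell u)+H(s)+2\tau(s).
\]
By \eqref{eq:H}, $H(g)\ge H(cuc)+H(s)$. The support of $cuc$ has trace at most $\tau(p)$, and $x\log x\ge kx-e^k$ for $x>0$. Therefore
\[
H(cuc)\ge k\tau(c^2u)-e^k\tau(p)\ge k\tau(c^2u)-\tau(p\rho).
\]
Because $c^2(k+\ell)=k$, these estimates add up to
\begin{equation}\label{eq:entg}
\Ent(g)\ge k\tau(u)-\tau(p\rho)-2\tau(s).
\end{equation}

\emph{Fisher information of $g$.} We have $\delta g=c\,\delta(u)\,c$. Consider the identity
\[
x\chi_k(x)^2-y\chi_k(y)^2=\chi_k(x)\chi_k(y)(x-y)+\big(x\chi_k(x)+y\chi_k(y)\big)\big(\chi_k(x)-\chi_k(y)\big).
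\]
Evaluated at $(L_\rho,R_\rho)$ and applied to $\xi$, it yields
\[
\delta g=cf\,\delta(\rho)\,fc+z^*\eta_1c+c\,\eta_2z,\qquad z=u^{1/2}c,\quad\eta_1=\rho^{1/2}\delta(f),\quad\eta_2=\delta(f)\rho^{1/2}.
\]
Write $j(x,y)=(x-y)(\log x-\log y)$. Since $f=fp$ and $cf\rho fc\le g$, \eqref{eq:filter} bounds the first term:
\[
\|cf\delta(\rho)fc\|_g^2\le\|p\,\delta(\rho)\,p\|_\rho^2=\int_{J_k\times J_k}j\,d\nu .
\]
For the third term put $m=e^{5k}$. We have $g\ge s$, $g\ge z^*z$ and $\|z\|^2\le m$. Hence $(g+r)^{-1}\le(s+r)^{-1}$ and $\|z(g+r)^{-1/2}\|^2\le m/(m+r)$. Moreover
\[
\int_0^\infty\frac{m\,dr}{(s+r)(m+r)}=\frac{m(5k+\ell)}{m-s}\le6(k+\ell).
\]
So \eqref{eq:bkm1} gives
\[
\|c\eta_2z\|_g^2\le6\langle c\eta_2,(k+\ell)c\eta_2\rangle=6k\|\eta_2\|^2.
\]
Exchanging left and right, we get $\|z^*\eta_1c\|_g^2\le6k\|\eta_1\|^2$ in the same way. Next,
\[
\|\eta_1\|^2+\|\eta_2\|^2=\int(x+y)(\chi_k(x)-\chi_k(y))^2\,d\nu .
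\]
With $d=|\log x-\log y|$ we have $k(\chi_k(x)-\chi_k(y))^2\le\min\{d,d^2\}$, because $k\ge1$. We also have
\[
j(x,y)=(x+y)\,d\tanh(d/2)\ge\tfrac13(x+y)\min\{d,d^2\}.
\]
Altogether,
\begin{equation}\label{eq:fishg}
I(g)=\|\delta g\|_g^2\le3(1+18)\,I^{(k)},\qquad I^{(k)}:=\int_{\{x\in J_k\text{ or }y\in J_k\}}j\,d\nu .
\end{equation}

\emph{Summation.} Insert \eqref{eq:entg} and \eqref{eq:fishg} into $\Ent(g)\le aI(g)+2b\tau(s)$. Since $\tau(s)\le\tau(p\rho)+\eps$, letting $\eps\to0$ gives
\[
k\,\tau\big(\rho\chi_k(\rho)^2\big)\le57a\,I^{(k)}+(2b+3)\,\tau\big(\rho1_{J_k}(\rho)\big).
\]
Each point lies in at most three of the intervals $J_k$, so $\sum_kI^{(k)}\le6I(\rho)$. For $x\ge e^2$ there is a $k\ge\frac14\log x$ with $\chi_k(x)=1$. Summing over $k$, we find
\[
\Theta(\rho)\le1368\,aI(\rho)+12(2b+3)\,\tau\big(\rho1_{(e,\infty)}(\rho)\big).
\]
Finally, $x\le7(\sqrt x-1)^2$ for $x>e$, and $E(\rho^{1/2})\le(E\rho)^{1/2}\le1$. By \eqref{eq:root},
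\[
\tau\big(\rho1_{(e,\infty)}(\rho)\big)\le7\tau\big((\rho^{1/2}-1)_+^2\big)\le7\|\rho^{1/2}-E(\rho^{1/2})\|_2^2\le\frac{7I(\rho)}{4\si}.\qedhere
\]
\end{proof}

\subsection{Reduction to a bounded conditional expectation}
Now let $\rho\in\M_{++}$ be arbitrary and $\om=E\rho$. The spectral projections $e_n=1_{(2^{n-1},2^n]}(\om)$, $n\in\mathbb Z$, lie in $\N$, and only finitely many are nonzero. Put
\[
\rho_n=2^{-n}e_n\rho e_n+(1-e_n).
\]
Then $\rho_n\in\M_{++}$ and $E\rho_n\le1$. The element $\sum_ne_n\rho e_n$ is an average of conjugates of $\rho$ by unitaries of $\N$, and such conjugations preserve $I$. By bimodularity and convexity,
\begin{equation}\label{eq:pinchI}
\sum_n2^nI(\rho_n)=I\Big(\sum_ne_n\rho e_n\Big)\le I(\rho).
\end{equation}
The next lemma says that the off-diagonal blocks of a positive operator cost only a multiple of its trace.

\begin{lemma}\label{lem:pinch}
If $0\le Z\le2\rho+2\om$, then $U_\om(Z)\le22\,\tau(Z)+9\sum_n2^n\Theta(\rho_n)$.
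\end{lemma}
\begin{proof}
Let $Z^{(n)}=2^{-n}e_nZe_n$, so that $Z^{(n)}\le2\rho_n+2$. In the corner $e_n\M e_n$, let $q_{n,0}$ be the spectral projection of $Z^{(n)}$ for $[0,1]$, and let $q_{n,i}$, $i\ge1$, be the one for $(2^{i-1},2^i]$. These projections form a finite partition of unity. Define
\[
B_{n,i}=2^n4^i,\qquad B=\sum_{n,i}B_{n,i}q_{n,i},\qquad\tilde\om=\sum_n2^ne_n .
\]
Then $\om\le\tilde\om\le2\om$ and $\tilde\om\le B$. Since $Z\ge0$,
\[
\|q_{n,i}Zq_{m,l}\|_2^2\le\tau(q_{n,i}Z)\,\|q_{m,l}Zq_{m,l}\|\le\tau(q_{n,i}Z)\,2^{-l}B_{m,l}.
\]
Using $\Lambda(x,y)\ge\sqrt{xy}$ and the symmetry between the two pairs of indices, we get
\[
\|Z\|_B^2\le2\sum_{n,i}\tau(q_{n,i}Z)\sum_{l\ge0}2^{-l}\sum_{m:\,B_{m,l}\le B_{n,i}}\Big(\frac{B_{m,l}}{B_{n,i}}\Big)^{1/2}\le\frac{4\,\tau(Z)}{1-2^{-1/2}}\le14\,\tau(Z).
\]
Now $\log(\om+Z)\le\log(B+Z)$ and $\log\om\ge\log\tilde\om-1$. So \eqref{eq:U} gives
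\[
U_\om(Z)\le U_B(Z)+\tau\big(Z(\log B-\log\tilde\om)\big)+\tau(Z)\le15\,\tau(Z)+\sum_{n,i}i\log4\;\tau(q_{n,i}Z).
\]
The terms with $i\le5$ contribute at most $7\tau(Z)$. For $i\ge6$ we have $i\log4\le3\log2^{i-1}$. These terms therefore contribute at most $3\sum_n2^n\tau F(Z^{(n)})$, where $F(x)=x\log x\,1_{(32,\infty)}(x)$. The function $F$ is nondecreasing and $F(2x+2)\le3x\log x\,1_{[e^2,\infty)}(x)$ for $x>0$. Hence $\tau F(Z^{(n)})\le3\Theta(\rho_n)$.
\end{proof}

\begin{prop}\label{prop:reduce}
We have $\displaystyle\Ent(\rho)\le\frac{124}\si I(\rho)+72\sum_n2^n\Theta(\rho_n)$.
\end{prop}
\begin{proof}
Let $Z=(\rho^{1/2}-E(\rho^{1/2}))^2$. The inequalities $(x\pm y)^2\le2x^2+2y^2$ for self-adjoint $x,y$, and $(E(\rho^{1/2}))^2\le\om$, give
\[
\rho\le2Z+2\om,\qquad Z\le2\rho+2\om .
\]
Fix $r>0$ and put
\[
\beta=\om+r,\qquad g=\rho+\beta,\qquad v=\big(E(g^{-1})\big)^{-1}\in\N_{++},\qquad G=v^{-1/2}gv^{-1/2}.
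\]
From $g\ge\beta$ we get $v\ge\beta$, and Jensen's operator inequality gives $v\le Eg\le2\beta\le2g$. By construction $E(G^{-1})=1$. Also $\delta(G^{-1})=-v^{1/2}g^{-1}\delta(\rho)g^{-1}v^{1/2}$ and $\|v^{1/2}g^{-1/2}\|^2\le2$. The spectral gap therefore yields
\[
\si\,\tau\big((1-G^{-1})^2\big)\le4\|g^{-1/2}\delta(\rho)g^{-1/2}\|^2\le4\|(\rho+r)^{-1/2}\delta(\rho)(\rho+r)^{-1/2}\|^2 .
\]
By \eqref{eq:bkm1} and \eqref{eq:Ih}, the right side integrates in $r$ to $4I(\rho)$.

Next, $G$ has the distribution of $g^{1/2}v^{-1}g^{1/2}\le g^{1/2}\beta^{-1}g^{1/2}$. The last element has the distribution of $\beta^{-1/2}g\beta^{-1/2}\le2Z_r+3$. Thus
\[
\tau(G-5)_+\le2\tau(Z_r-1)_+\le2\tau\Big(\frac{Z_r^2}{1+Z_r}\Big).
\]
For all $x>0$,
\[
\varphi(x)\le x(1-x^{-1})^2\le5(1-x^{-1})^2+(x-5)_+.
\]
Lemma \ref{lem:layer} i), applied to $\rho+\om$, and \eqref{eq:U} now give
\[
\Ent(\rho+\om)\le\frac{20}\si I(\rho)+2U_\om(Z).
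\]
We conclude by Lemma \ref{lem:pinch}, the bound $\tau(Z)\le I(\rho)/(4\si)$ from \eqref{eq:root}, and the bound $\Ent(\rho)\le4\Ent(\rho+\om)$ from Lemma \ref{lem:layer} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Apply Proposition \ref{prop:tail} to each $\rho_n$ and sum by \eqref{eq:pinchI}. Proposition \ref{prop:reduce} then gives
\[
\Ent(\rho)\le\Big(98496\,a+\frac{4536(1+b)+124}\si\Big)I(\rho).
\]
Let $h\to0$. The complete statement is the same theorem for $T_t\otimes\id_\R$.
\end{proof}

\begin{rem}
Since $\alpha$-MLSI is the $(\frac1{2\alpha},0)$-defective inequality and implies $\si\ge\alpha$, we have
\[
\frac1{\MLSI(T)}\asymp\inf\Big\{a+\frac{1+b}\si:\ T_t\text{ satisfies the }(a,b)\text{-defective MLSI}\Big\}
\]
with universal constants. The gap cannot be omitted: a direct sum of symmetric two-point chains with rates tending to zero satisfies the $(0,\log2)$-defective inequality.
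\end{rem}

\begin{rem}
Iterating the entropy difference lemma \cite[Lemma 2.1]{GJLL} gives $D(\rho\|T_t\rho)\le\frac t2I(\rho)$. Hence a bound $T_t\rho\le KE\rho$ for positive $\rho$ implies the $(t/2,\log K)$-defective MLSI. Up to a constant, Theorem \ref{thm:tight} therefore contains the curvature-free estimate of \cite{GJLL} for symmetric semigroups.
\end{rem}

\section{Fisher monotonicity and return times}
\subsection{Mixing in operator norm}
The map $T_t-E$ commutes with the conjugations in Lemma \ref{lem:layer}. This allows us to turn a bound on its norm into entropy contraction.

\begin{lemma}\label{lem:dob}
Suppose that $\|T_t-E:\M\to\M\|\le\eps$, where $0<\eps\le1$. Then for $\rho\in\M_{++}$,
\[
\Ent(T_t\rho)\le7\eps\Ent(\rho)\qquad\text{and}\qquad\Ent(T_t\rho)\le\eps\Ent(\rho)+4\tau(\rho).
\]
\end{lemma}
\begin{proof}
By symmetry, $\Delta=T_t-E$ has norm at most $\eps$ on $L_1(\M)$ as well. Let $X=X^*\in\M$, and let $X'$ be its truncation to $[-w,w]$. Since $\|\Delta X'\|\le\eps w$,
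\[
\tau(|\Delta X|-\eps w)_+\le\|\Delta(X-X')\|_1\le\tau(\eps|X|-\eps w)_+ .
\]
The function $\psi(x)=\varphi(1+x)$, $x\ge0$, is a positive mixture of the functions $(x-w)_+$. Hence
\begin{equation}\label{eq:major}
\tau\psi(|\Delta X|)\le\tau\psi(\eps|X|)\le\eps\,\tau\psi(|X|).
\end{equation}
For $x\ge-1/2$, elementary calculus gives
\begin{equation}\label{eq:scalar}
\psi(|x|)\le\varphi(1+x)\le\min\Big\{2.05\,\psi(|x|),\ \psi(|x|)+\Big(\frac x{1+x}\Big)^2\Big\}.
\end{equation}
Let $\om=E\rho$, and let $1+X_r$ and $1+Y_r$ be the elements $G_r$ of Lemma \ref{lem:layer} for $\rho+\om$ and $T_t\rho+\om$ respectively. Then $X_r,Y_r\ge-1/2$. By bimodularity and $EX_r=0$, we have $Y_r=\Delta X_r$. So \eqref{eq:major} and \eqref{eq:scalar} give
\[
\int_0^\infty\tau\psi(|Y_r|)\,dr\le\eps\Ent(\rho+\om)\le\eps\Ent(\rho).
\]
Thus $\Ent(T_t\rho+\om)\le2.05\,\eps\Ent(\rho)$, and Lemma \ref{lem:layer} ii) proves the first claim. For the second, joint convexity gives
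\[
\int_0^\infty\tau\Big(\Big(\frac{Y_r}{1+Y_r}\Big)^2\Big)dr=\|T_t\rho-\om\|^2_{T_t\rho+\om}\le\|T_t\rho\|^2_{T_t\rho}+\|\om\|_\om^2=2\tau(\rho).
\]
Therefore $\Ent(T_t\rho+\om)\le\eps\Ent(\rho)+2\tau(\rho)$, and \eqref{eq:mono} finishes the proof.
\end{proof}

\subsection{The return time in \texorpdfstring{$L\log L$}{L log L}}
\begin{defi}\label{def:LlogL}
The space $L\log L(\N\subset\M)$ is the self-adjoint part of $\M$ with the norm
\[
\|x\|_*=\inf\Big\{\sum_{i=1,2}\big(\tau(x_i)+\Ent(x_i)\big):\ x=x_1-x_2,\ x_i\in\M_+\Big\}.
\]
\end{defi}
This is a norm by subadditivity of $\Ent$, and it dominates the $L_1$-norm. By data processing, every $T_t$ is a contraction for it. By \eqref{eq:mono},
\begin{equation}\label{eq:star}
\Ent(\rho)\le\|\rho\|_*\le\tau(\rho)+\Ent(\rho),\qquad\rho\in\M_+ .
\end{equation}
We need the following inequality of Pinsker type.

\begin{lemma}\label{lem:pinsker}
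For $\rho\in\M_{++}$ we have $\|\rho-E\rho\|_*\le\frac12\tau(\rho)+700\Ent(\rho)$.
\end{lemma}
\begin{proof}
Put $\om=E\rho$, $y=\rho^{1/2}-\om^{1/2}$ and $Z=y^2$. Klein's inequality gives $\tau(Z)\le\Ent(\rho)$. Since $Z\le2\rho+2\om$, we have $Z_r\le2G_r+2$, with $G_r$ as in Lemma \ref{lem:layer}. We use the scalar inequalities
\[
\frac{x^2}{1+x}\le7\Big(\frac x{1+x}\Big)^2+(x-6)_+,\qquad(x-2)_+\le2\varphi(x).
\]
Together with \eqref{eq:U}, they give
\[
U_\om(Z)\le7\|Z\|^2_{\om+Z}+4\Ent(\rho)\le7\tau(Z)+4\Ent(\rho)\le11\Ent(\rho).
\]
For $W\ge0$, the tangent line inequalities for $H$ at $\om+W$ and at $\om$ show that $\Ent(\om+W)\le U_\om(W)$. Since $\om+100Z\le100(\om+Z)$, the element $x_2=(\om+100Z)/10$ satisfies
\[
\Ent(x_2)\le10\big(U_\om(Z)+\tau(Z)\log100\big)\le160\Ent(\rho).
\]
Now $\rho-\om=\om^{1/2}y+y\om^{1/2}+Z$ and $\pm(\om^{1/2}y+y\om^{1/2})\le x_2$. Hence $x_1=\rho-\om+x_2$ satisfies $0\le x_1\le3x_2$ and $\tau(x_1)=\tau(x_2)$. By \eqref{eq:mono},
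\[
\|\rho-\om\|_*\le5\tau(x_2)+4\Ent(x_2)\le\tfrac12\tau(\rho)+690\Ent(\rho).\qedhere
\]
\end{proof}

Since $T_{s+t}-E=T_s(T_t-E)=(T_s-E)(T_t-E)$, the norms of $T_t-E$ that define $\tm$ and $\te$ are nonincreasing and submultiplicative in $t$. In what follows, a lower bound that involves an infinite time is read as $0$.

\begin{theorem}\label{thm:return}
Let $T_t$ be a symmetric quantum Markov semigroup.
\begin{enumerate}
\item[i)] We have $\MLSI(T)\le4/\te$, $\ \te\le14\,\tm$ and $\tm^c\le t_{cb}$.
\item[ii)] If $T_t$ is $\la$-FM, then
\[
\MLSI(T)\ge\kappa(\la,4\tm)\qquad\text{and}\qquad\MLSI(T)\ge10^{-7}\,\kappa\big(\la,\min\{\tm,\te\}\big).
\]
\end{enumerate}
The bounds on $\MLSI(T)$ hold for $\CLSI(T)$ with $\tm^c$ and $\te^c$, provided that in \textup{ii)} all amplifications are $\la$-FM.
\end{theorem}
\begin{proof}
i) Suppose that $\Ent(T_t\rho)\le\Ent(\rho)/1400$ on $\M_{++}$. Lemma \ref{lem:pinsker}, applied to $T_t\rho$, gives
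\[
\|(T_t-E)\rho\|_*\le\tfrac12\big(\tau(\rho)+\Ent(\rho)\big).
\]
This extends to $\rho\in\M_+$ by adding a small scalar, so $t\ge\te$. The supposition holds for $t=4/\alpha$ under $\alpha$-MLSI. By Lemma \ref{lem:dob}, it also holds for every $t>14\,\tm$. Finally, the inclusion $\M\to L_\infty^1(\N\subset\M)$ is completely contractive by H\"older's inequality. Hence $\|T_t-E:\M\to\M\|_{cb}\le1/2$ for $t>t_{cb}$, and this bounds every amplification of the normal map $T_t-E$.

ii) For $t>\tm$, Lemma \ref{lem:dob} gives $\Ent(T_{4t}\rho)\le\frac7{16}\Ent(\rho)$. By \eqref{eq:FM}, $\kappa(\la,4t)$-MLSI follows.

Now let $t>\min\{\tm,\te\}$ and $\kappa=\kappa(\la,t)$. We claim that
\[
\Ent(T_t\rho)\le\tfrac12\Ent(\rho)+4\tau(\rho).
\]
If $t>\tm$, this is Lemma \ref{lem:dob}. If $t>\te$, it follows from \eqref{eq:star}, because $\|T_t\rho\|_*\le\|E\rho\|_*+\frac12\|\rho\|_*$. By \eqref{eq:FM}, the claim implies the $(\frac1{2\kappa},8)$-defective MLSI.

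In both cases $\|(T_{nt}-E)x\|_1=O(2^{-n})$ for each self-adjoint $x\in\M$. So $\tau(x(T_{nt}-E)x)=O(2^{-n})$, and the spectral theorem gives $\si\ge(\log2)/t$. If $\la>0$, we also have $\si\ge\MLSI(T)\ge\la$. Therefore
\[
\kappa\le\frac1{4t}+\frac{\max\{\la,0\}}2\le\si .
\]
Theorem \ref{thm:tight} now gives $\Ent(\rho)\le10^6\kappa^{-1}I(\rho)$. Let $t$ decrease to $\min\{\tm,\te\}$.

The complete statements follow by applying the above to each $T_t\otimes\id_\R$.
\end{proof}

\section{Examples}
\subsection{Countable state spaces and atomic algebras}
Let $\M=\bigoplus_kM_{n_k}$, and let $\mu_k$ be the trace of the unit $z_k$ of the $k$-th summand. Markov chains are the case $n_k=1$. For $0<\theta\le1$ put
\[
S_\theta=\frac1\theta\log\sum_kn_k^{2\theta}\mu_k^{1-\theta}.
\]
When $n_k=1$, this is the R\'enyi entropy of $\mu$ of order $1-\theta$.

\begin{theorem}\label{thm:atomic}
Let $T_t$ be an ergodic symmetric quantum Markov semigroup on $\M$ that satisfies $\alpha$-MLSI and has spectral gap $\si$. If $S_\theta<\infty$ for some $\theta\in(0,1]$, then $T_t$ satisfies CLSI, and
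\[
\frac1{\CLSI(T)}\le2\cdot10^5\Big(\frac1{2\theta\alpha}+\frac{1+S_\theta}\si\Big).
\]
\end{theorem}
\begin{proof}
Let $\rho$ be a density in the class $\D$ of $T_t\otimes\id_\R$. Write $\rho_\M$ for its marginal on $\M$ and put $p_k=\tau(z_k\rho_\M)$. Averaging over the $n_k^2$ Weyl unitaries of $M_{n_k}$ shows that $z_k\rho\le(n_k^2/\mu_k)z_kE\rho$. Operator monotonicity of the logarithm, the Gibbs variational inequality and data processing give
\[
\Ent(\rho)\le\sum_kp_k\log\frac{n_k^2}{\mu_k}\le\frac1\theta D(p\|\mu)+S_\theta\le\frac1\theta H(\rho_\M)+S_\theta\le\frac{I(\rho_\M)}{2\theta\alpha}+S_\theta .
\]
It remains to see that $I(\rho_\M)\le I(\rho)$. The bimodule of $T_h\otimes\id_\R$ is $\cH\otimes L_2(\R)$. Compressing to $\cH\otimes1$ sends $L_\rho+rR_\rho$ to $L_{\rho_\M}+rR_{\rho_\M}$, and $\delta\rho$ to $\delta\rho_\M$. Restrict the supremum in $\langle\zeta,K^{-1}\zeta\rangle=\sup_\eta\big(2\operatorname{Re}\langle\zeta,\eta\rangle-\langle\eta,K\eta\rangle\big)$ to this subspace. By \eqref{eq:bkm2} we get $I_h(\rho_\M)\le I_h(\rho)$, and we let $h\to0$. Thus every amplification satisfies the $(\frac1{2\theta\alpha},S_\theta)$-defective MLSI. Since $\si\ge\alpha>0$, Theorem \ref{thm:tight} applies.
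\end{proof}

The theorem covers every reversible chain on $\mathbb N$ with $\mu(k)=O(k^{-1-\eps})$ for some $\eps>0$, whatever its rates. For a chain on a finite set $\Omega$ it gives
\[
\frac1{\CLSI(T)}\lesssim\frac1{\MLSI(T)}+\frac{\log|\Omega|}\si ,
\]
where the index bound of \cite{GJLL} has $\si^{-1}\log(1/\min\mu)$ on the right.

\subsection{Nonnegative curvature and finite diameter}
Let $\Gamma$ be the gradient form of $A$, and assume that it takes values in $L_1(\M)$ on $\M\cap\dom(A^{1/2})$. Define
\[
\diam(T)=\sup\big\{\|x-Ex\|:\ x=x^*\in\M\cap\dom(A^{1/2}),\ \Gamma(x,x)\le1\big\}.
\]
The following is a noncommutative, non-ergodic analogue of the diameter bound of Erbar and Fathi \cite{EF}.

\begin{cor}
Suppose that $T_t$ is $0$-FM and that $\Gamma(T_tx,T_tx)\le T_t\Gamma(x,x)$ for all $t\ge0$. Then $\MLSI(T)\ge1/(128\diam(T)^2)$.
\end{cor}
\begin{proof}
For $x=x^*\in\M$, the usual interpolation along the semigroup gives
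\[
\|x\|^2\ge T_t(x^2)-(T_tx)^2=2\int_0^tT_s\Gamma(T_{t-s}x,T_{t-s}x)\,ds\ge2t\,\Gamma(T_tx,T_tx).
\]
Splitting a general element into its real and imaginary parts, we get $\|T_t-E\|\le2\diam(T)/\sqrt{2t}$. Hence $\tm\le8\diam(T)^2$, and Theorem \ref{thm:return} applies.
\end{proof}

Both hypotheses hold for all amplifications under the intertwining condition $0$-GRic of \cite[Section 3.4]{BGJ}. In that case the corollary bounds $\CLSI(T)$ in terms of the supremum of the diameters of the amplifications, with no dependence on a dimension.

\subsection{Schur multipliers}
\begin{exam}\label{ex:star}
Let $u_0=0$, and let $u_1,\dots,u_n$ be orthonormal vectors. Consider the semigroup $T_t(x)_{ij}=e^{-t\|u_i-u_j\|^2}x_{ij}$ on $M_{n+1}$. Its fixed point algebra is the diagonal, and it is completely $0$-FM \cite[Section 4.5]{BGJ}. Put $\eps=e^{-t}$. The map $T_t-E$ multiplies the off-diagonal entries of row and column $0$ by $\eps$, and the other off-diagonal entries by $\eps^2$. So $\|T_t-E\|_{cb}\le2\eps+2\eps^2$, and $\tm^c\le2$.

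Suppose that $T_t-\gamma E$ is positive for some $\gamma>0$. Apply it to the matrix with all entries equal to $1$, and test the result on the vector $(1,-\frac1{\eps n},\dots,-\frac1{\eps n})$. This gives $(1-\eps^2)/(\eps^2n)\ge\gamma$, so that $t\ge\frac12\log(\gamma n)$.

The direct sum over $n$ therefore has $\tm^c\le2$ but satisfies no inequality $T_t\ge\gamma E$. In particular $t_{cb}=\infty$, by \cite[Section 3.2]{BGJ}. Theorem \ref{thm:return} gives $\CLSI(T)\ge1/32$. The example serves only to separate the hypotheses: its generator is built from commuting conditional expectations, so CLSI can also be checked directly.
\end{exam}

\subsection{A chain on three points}
The last example shows that Theorem \ref{thm:return} ii) fails without Fisher monotonicity. Similar three-point chains appear in \cite{Mu,CCGP}.

\begin{exam}\label{ex:three}
Give $\{0,1,2\}$ the measure $(\theta,\theta,1-2\theta)$ and the Dirichlet form $\theta(f_0-f_1)^2+\theta(f_1-f_2)^2$. As $\theta\to0$, the generator converges to that of a chain which is absorbed at $2$ from every starting point. Hence $\tm^c=\tm$ stays bounded, and so does $\te^c$. Put $K=\log(1/\theta)$ and $\rho=(\frac1\theta,\frac1{\theta K},1)$. For small $\theta$,
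\[
\Ent(\rho)\ge K-3\log3,\qquad I(\rho)\le\log K+1 .
\]
Thus $\MLSI(T)\to0$.
\end{exam}

\end{document}
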